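\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Model}{\mathcal{P}}
\newcommand{\dom}{\operatorname{dom}}

\title{A short proof of consistency for maximum likelihood estimators of convex-transformed densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a known monotone function, and consider the densities on $\R^d$ of the form $h\circ g$ with $g$ convex. Seregin and Wellner (2010) showed that the maximum likelihood estimator in such a class is strongly consistent in the Hellinger metric. We give a short proof which treats increasing and decreasing $h$ together. It rests on an elementary selection lemma for quasi-convex functions and on Fatou's lemma. It needs no entropy bound, no uniform law of large numbers and no smoothness of $h$. The same selection lemma yields existence of the estimator and its locally uniform consistency.
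\end{abstract}

\section{Introduction and background}

\subsection{Log-concave and convex-transformed densities}

A density $p$ on $\R^d$ is \emph{convex-transformed} if $p=h\circ g$, where $h$ is a prescribed monotone function and $g$ is convex. The choice $h(y)=e^{-y}$ gives the log-concave densities, and $h(y)=y_+^{-s}$ with $s>d$ admits polynomial tails. The increasing function $h(y)=e^y$ gives the log-convex densities on the positive orthant.

Consistency of the log-concave maximum likelihood estimator (MLE) was proved by Pal, Woodroofe and Meyer (2007) for $d=1$. Cule and Samworth (2010), Schuhmacher and D\"umbgen (2010) and D\"umbgen, Samworth and Schuhmacher (2011) treated all dimensions. The theorem for general $h$ is due to Seregin and Wellner (2010), cited below as SW. Doss and Wellner (2016) build on it to obtain rates when $d=1$. Han and Wellner (2016) study a different estimator for the power transformations, based on R\'enyi divergences.

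For decreasing $h$, the proof in SW first bounds the estimators. It then deduces a Glivenko--Cantelli theorem for convex sets from their bracketing entropy, transfers that theorem to $\log(\varepsilon+\hat p_n)$ by integrating $h'$, and removes $\varepsilon$ by a further lemma. Increasing $h$, pointwise convergence and existence each have an argument of their own.

\subsection{The method and its sources}

Our starting point is that quasi-convex functions, with no bounds imposed, always have a subsequence along which $f_k(x_k)\to f(x)$ for almost every $x$ and all $x_k\to x$. We apply this to the densities themselves. Fatou's lemma shows that a limit of estimators has mass at most one and expected log-likelihood at least that of the true density. It therefore equals the true density, and no tightness argument is needed. For decreasing $h$ we must first rule out tall peaks, and the same selection lemma does so when applied to indicators of level sets. Applied to the convex functions $g$, it gives existence and locally uniform convergence.

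Proving consistency by compactness goes back to Wald (1949). The closest precedent for our use of subsequences, an almost sure representation and Fatou's lemma is the log-concave argument of D\"umbgen, Samworth and Schuhmacher (2011). The selection lemma is a variant of the compactness theorem for epi-convergence [Rockafellar and Wets (1998), Chapter~7]. Royset and Wets (2020) apply that theorem to constrained estimators, including transformed concave classes; their passage to the Hellinger metric assumes a common integrable majorant. Weighing the height of a peak against the likelihood lost elsewhere is the strategy of SW, Lemma~3.11, and inequality \eqref{eq:level} is akin to Lemma~4.1 of D\"umbgen, Samworth and Schuhmacher (2011). Our Lemma~\ref{lem:inc} is a weaker form of Lemma~S.1.1 in the supplement to SW. We prove all of these ingredients in the form used here. The contribution is the short route through them.

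Section~\ref{sec:main} states the results, of which Theorem~\ref{thm:hell} is the main one. Its proof consists of the three lemmas in Section~\ref{sec:prelim} and the first proof in Section~\ref{sec:consproof}. Existence is proved in Section~\ref{sec:exproof}. The minimax lower bounds of SW are a separate matter and are not treated.

\section{Main results}\label{sec:main}

\subsection{Definitions and assumptions}

Throughout, $h:[-\infty,\infty]\to[0,\infty]$ is monotone and $\mu$ is Lebesgue measure. We keep the labels of SW and list only those of their assumptions that we use.

An \emph{increasing transformation} is nondecreasing, with $h(-\infty)=0$, $h(\infty)=\infty$ and
\[
y_0=\inf\{y:h(y)>0\}<y_\infty=\sup\{y:h(y)<\infty\}.
\]
Its model $\Model(h)$ consists of the bounded densities $h\circ g$ on $[0,\infty)^d$, where $g$ is closed, proper and convex with $\dom g=[0,\infty)^d$. In this case we put $\Omega=(0,\infty)^d$ and $V(x)=x_1\cdots x_d$. The conditions on $h$ and on the true density $p_0$ are:
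\begin{itemize}
\item[(I.2)] if $y_\infty<\infty$, then $h(y)\asymp(y_\infty-y)^{-\beta}$ as $y\uparrow y_\infty$, for some $\beta>d$;
\item[(I.5)] $\int p_0\log^+(1/V)\,d\mu<\infty$;
\item[(I.6)] $\int p_0|\log p_0|\,d\mu<\infty$.
\end{itemize}
Since $p_0$ is bounded, (I.5) is automatic for $d=1$.

A \emph{decreasing transformation} is nonincreasing, with $h(-\infty)=\infty$, $h(\infty)=0$ and
\[
y_\infty=\inf\{y:h(y)<\infty\}<y_0=\sup\{y:h(y)>0\}.
\]
Its model $\Model(h)$ consists of the bounded densities $h\circ g$ on $\Omega=\R^d$, where $g$ is closed, proper and convex. The conditions are:
\begin{itemize}
\item[(D.1)] $h(y)=o(y^{-\alpha})$ as $y\to\infty$, for some $\alpha>d$;
\item[(D.2)] if $y_\infty>-\infty$, then $h(y)\asymp(y-y_\infty)^{-\beta}$ as $y\downarrow y_\infty$, for some $\beta>d$;
\item[(D.3)] if $y_\infty=-\infty$, then $h(y)^\gamma h(-Cy)\to0$ as $y\to-\infty$, for some $\gamma,C>0$.
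\end{itemize}
We set $\kappa=\alpha(\beta-d)/(\beta d)$ if $y_\infty>-\infty$, and $\kappa=\gamma$ if $y_\infty=-\infty$.

Let $X_1,X_2,\dots$ be independent with law $P_0$ and density $p_0=h\circ g_0\in\Model(h)$. Let $\PP_n$ be the empirical measure of the first $n$ observations, and write $Qf=\int f\,dQ$. An MLE is any maximizer $\hat p_n=h\circ\hat g_n$ of $\PP_n\log p$ over $\Model(h)$. The Hellinger distance is given by $H^2(p,q)=1-\int\sqrt{pq}\,d\mu$.

\subsection{Existence of the estimators}

\begin{theorem}\label{thm:exist}
Let $h$ be continuous on $[-\infty,\infty]$. An MLE exists almost surely if
\begin{itemize}
\item[(a)] $h$ is increasing and satisfies \textup{(I.2)}; or
\item[(b)] $h$ is decreasing and satisfies \textup{(D.1)--(D.3)}, and $n\ge d+d/\kappa$.
\end{itemize}
\end{theorem}

This corresponds to Theorems 2.12 and 2.13 of SW. For $y_\infty>-\infty$ the threshold is theirs. For $y_\infty=-\infty$ they print $d+d\gamma$ where we have $d+d/\gamma$. Our threshold is at least as good when $\gamma\ge1$, and Remark~\ref{rem:threshold} shows that the printed one can fail when $\gamma<1$.

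\subsection{Consistency of the estimators}

The main theorem contains Theorems 2.15 and 2.17 of SW.

\begin{theorem}\label{thm:hell}
Suppose that $h$ is increasing and \textup{(I.5)} and \textup{(I.6)} hold, or that $h$ is decreasing and \textup{(D.1)--(D.3)} hold. With probability one, every sequence $p_n\in\Model(h)$ with
\begin{equation}\label{eq:near}
\liminf_{n\to\infty}\PP_n\log(p_n/p_0)\ge0
\end{equation}
satisfies $H(p_n,p_0)\to0$. In particular, $H(\hat p_n,p_0)\to0$ almost surely for any choice of MLEs.
\end{theorem}

To discuss $\hat g_n$ we normalize as in SW, Remarks 2.2 and 2.4. We take $g\ge y_0$ in an increasing model, and $g\le y_0$ on $\dom g$ in a decreasing model. For continuous $h$ this does not change the density. The next result corresponds to their Theorems 2.16 and 2.18.

\begin{theorem}\label{thm:unif}
In the setting of Theorem~\ref{thm:hell}, let $h$ be continuous on $[-\infty,\infty]$, and let $U$ be the interior of $\dom g_0$. The following hold with probability one.
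\begin{itemize}
\item[(a)] $\hat p_n\to p_0$ uniformly on compact subsets of $U$. If $h$ is decreasing and $p_0$ is continuous on $\R^d$, as it is when $\dom g_0=\R^d$, the convergence is uniform on $\R^d$.
\item[(b)] If $h$ is strictly monotone between $y_0$ and $y_\infty$, then $\hat g_n\to g_0$ uniformly on compact subsets of $U$. If moreover $h$ is decreasing, then $\hat g_n=\infty$ outside $U$ for all large $n$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:hell} requires no regularity of $h$. The other two theorems spell out conventions that are tacit in SW. First, SW assume that $h$ is continuously differentiable between $y_0$ and $y_\infty$, and they use continuity at the endpoints as well; their Lemma~3.2, for example, recovers $h$ by integrating $h'$. Second, convergence of $\hat g_n$ presupposes that $p_0$ determines $g_0$. If a decreasing $h$ equals $1$ on an interval, all convex functions on the unit cube with values in that interval give the same density. This is why (b) asks for strict monotonicity.
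\end{remark}

\section{Proofs}

\subsection{Preliminaries: Selection and level sets}\label{sec:prelim}

A function $f:\Omega\to[-\infty,\infty]$ is \emph{quasi-convex} if every set $\{f<t\}$ is convex, and \emph{quasi-concave} if $-f$ is quasi-convex. The densities of an increasing model are quasi-convex, and those of a decreasing model are quasi-concave. Recall that the boundary of a convex set is Lebesgue null.

\begin{lemma}\label{lem:select}
Every sequence of quasi-convex functions $f_k:\Omega\to[-\infty,\infty]$ has a subsequence and a lower semicontinuous limit $f$ such that, whenever $x_k\to x\in\Omega$,
\begin{itemize}
\item[(i)] $f(x)\le\liminf f_k(x_k)$;
\item[(ii)] $f_k(x_k)\to f(x)$ if $f$ is continuous at $x$.
\end{itemize}
The limit is continuous at almost every point. Convexity and common lower bounds pass from the $f_k$ to $f$.
\end{lemma}

\begin{proof}
Consider the open balls $B\subset\Omega$ with rational center and radius. Choose a diagonal subsequence along which $\inf_Bf_k$ converges in $[-\infty,\infty]$ for each $B$, and put
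\[
f(x)=\sup_{B\ni x}\ \lim_k\ \inf_B f_k .
\]
Lower semicontinuity, (i) and the claim about lower bounds are immediate. If $f(x)<t$, each $B\ni x$ meets $\{f_k<t\}$ for all large $k$. Hence
\begin{equation}\label{eq:recover}
f(x)<t\quad\Longrightarrow\quad\text{there are $z_k\to x$ with $f_k(z_k)<t$ for all large $k$.}
\end{equation}
Apply \eqref{eq:recover} at the two ends of a segment and (i) at an intermediate point. This shows that $f$ is quasi-convex, and that it is convex if the $f_k$ are. Being lower semicontinuous, $f$ is then continuous outside the null set $\bigcup_{t\in\mathbb Q}\partial\{f<t\}$.

Let $f$ be continuous at $x$, and let $t>f(x)$. Then $x$ is interior to a simplex whose $d+1$ vertices lie in $\{f<t\}$. By \eqref{eq:recover} these vertices are limits of points of $\{f_k<t\}$. For large $k$ the convex hull of those points contains $x_k$, so $f_k(x_k)<t$. Together with (i), this proves (ii).
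\end{proof}

\begin{lemma}\label{lem:inc}
Let $h$ be increasing, and let $g$ be finite and convex on $\Omega$ with $\int_\Omega h\circ g\,d\mu\le1$. If $h(g(x))>0$, then every subgradient $v$ of $g$ at $x$ has negative coordinates, and $h(g(x))\le1/V(x)$.
\end{lemma}

\begin{proof}
The set $S=\{z\in\Omega:\langle v,z-x\rangle\ge0\}$ has nonempty interior, and $g\ge g(x)$ on it. Thus $h(g(x))\mu(S)\le1$. If $v_j\ge0$, then $S$ is stable under increasing the $j$th coordinate, so $\mu(S)=\infty$. Therefore all $v_j<0$, and $S$ contains the box $\prod_j(0,x_j]$, whose volume is $V(x)$.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $h$ be decreasing and satisfy \textup{(D.1)--(D.3)}.
\begin{itemize}
\item[(a)] Every $p\in\Model(h)$ has $\int p|\log p|\,d\mu<\infty$.
\item[(b)] If $p_k\in\Model(h)$ and $M_k=\sup p_k\to\infty$, then $\mu\{p_k>\varepsilon M_k^{-\kappa}\}\to0$ for every $\varepsilon>0$.
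\end{itemize}
\end{lemma}

\begin{proof}
Let $p=h\circ g\in\Model(h)$ and $m=g(x^*)<z\le y<\infty$, with $h(z)>0$. The homothety with center $x^*$ and ratio $(z-m)/(y-m)$ maps $\{g\le y\}$ into $\{g\le z\}$, which has volume at most $1/h(z)$. Hence
\begin{equation}\label{eq:level}
\mu\{g\le y\}\le\frac1{h(z)}\Bigl(\frac{y-m}{z-m}\Bigr)^d .
\end{equation}

(a) If $g\ge y_0$ everywhere, $p$ is a uniform density and the claim is trivial. Otherwise fix $m<z<y_0$ in \eqref{eq:level} to get $\mu\{g\le y\}=O(y^d)$ as $y\to\infty$. By (D.1),
\[
\mu\{p>t\}\le\mu\{g\le t^{-1/\alpha}\}=O(t^{-d/\alpha})\qquad\text{as }t\downarrow0 .
\]
As $p$ is bounded, $p^\theta$ is integrable for $d/\alpha<\theta<1$, and $p|\log p|$ is at most a multiple of $p^\theta$.

(b) Write $p_k=h\circ g_k$, and choose a value $m_k$ of $g_k$ with $h(m_k)\ge M_k/2$. Then $m_k\to y_\infty$ from above. Since $\{p_k>h(y)\}\subset\{g_k\le y\}$, it suffices to find levels $y_k$ with $h(y_k)=o(M_k^{-\kappa})$ and $\limsup\mu\{g_k\le y_k\}$ as small as we please.

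If $y_\infty=-\infty$, take $y_k=-Cm_k$. Then $h(y_k)=o(M_k^{-\gamma})$ by (D.3). With $z=m_k/2$, \eqref{eq:level} gives $\mu\{g_k\le y_k\}\le(2C+2)^d/h(m_k/2)\to0$.

If $y_\infty$ is finite, translate so that $y_\infty=0$; then $M_k\asymp m_k^{-\beta}$ by (D.2). For $\delta>0$ take $y_k=\delta m_k^{1-\beta/d}\to\infty$. Then $h(y_k)=o(y_k^{-\alpha})=o(M_k^{-\kappa})$ by (D.1). With $z=2m_k$, \eqref{eq:level} gives $\mu\{g_k\le y_k\}\le\delta^dm_k^{-\beta}/h(2m_k)$. By (D.2), this is eventually at most $\delta^d$ times a constant depending only on $h$.
\end{proof}

\subsection{Proofs for existence}\label{sec:exproof}

We shall use the following standard fact [Rockafellar (1970), Theorems 6.3, 7.2 and 10.1].
\begin{itemize}
\item[(C)] A convex function that is less than $\infty$ almost everywhere on an open convex set is either finite and continuous there, or identically $-\infty$ there.
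\end{itemize}
Mass lost in a limit will be restored by a dilation.

\begin{lemma}\label{lem:dilate}
Let $h$ be decreasing, and let $g$ be closed, proper and convex with bounded domain. If $h\circ g$ is bounded and has integral $c^d$ with $0<c\le1$, then some $p\in\Model(h)$ satisfies $p\ge h\circ g$.
\end{lemma}

\begin{proof}
Let $x^*$ minimize $g$, and put $\tilde g(x)=g(x^*+c(x-x^*))$. Then $h\circ\tilde g$ has integral one, and $\tilde g\le g$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Almost surely the observations lie in $\Omega$, no $d+1$ of them lie in a hyperplane, and $p_0(X_i)>0$ for all $i$. Put $\Lambda(p)=\prod_{i\le n}p(X_i)$, and choose $p_k=h\circ g_k\in\Model(h)$ with $\Lambda(p_k)\to\Lambda^*=\sup_{\Model(h)}\Lambda>0$. Pass to a subsequence of the $g_k$ with a convex limit $g$ as in Lemma~\ref{lem:select}. Then $p_k\to h\circ g$ almost everywhere, so $\int_\Omega h\circ g\,d\mu\le1$ by Fatou's lemma.

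(a) By (C), $g$ is continuous on $\Omega$. Hence $p_k(X_i)\to h(g(X_i))$, and these limits are finite by Lemma~\ref{lem:inc}. So $\Lambda(h\circ g)=\Lambda^*>0$, and $g$ is finite. Let $\ell$ be the maximum of $n$ affine functions supporting $g$ at $X_1,\dots,X_n$. Then $\ell\le g$, with equality at the observations, and $\ell$ decreases in each coordinate by Lemma~\ref{lem:inc}. Also $\ell(0)<y_\infty$. Otherwise $y_\infty$ would be finite, and (I.2) would bound $h(\ell(x))$ below near $0$ by a positive multiple of $\|x\|^{-\beta}$, which is not integrable. Thus $h\circ\ell$ is bounded on $[0,\infty)^d$ and has integral $c^d$ with $0<c\le1$. The density $x\mapsto h(\ell(cx))$ belongs to $\Model(h)$ and dominates $h\circ\ell$, so it is an MLE.

(b) Suppose that $M_k=\sup p_k\to\infty$ along a subsequence, and fix $\varepsilon\in(0,1)$. By Lemma~\ref{lem:dec}(b), the convex set $\{p_k>\varepsilon M_k^{-\kappa}\}$ eventually has smaller volume than every simplex spanned by $d+1$ observations. It then contains at most $d$ observations. As $\kappa(n-d)\ge d$,
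\[
\Lambda(p_k)\le M_k^d(\varepsilon M_k^{-\kappa})^{n-d}\le\varepsilon^{n-d}.
\]
Since $\varepsilon$ is arbitrary, this contradicts $\Lambda^*>0$. So the $M_k$ are bounded. The $g_k$ then have a common lower bound exceeding $y_\infty$, and $h\circ g$ is bounded too. By Lemma~\ref{lem:select}(i), $\Lambda(h\circ g)\ge\Lambda^*$. In particular, $h\circ g$ is positive on the convex hull $K$ of the observations. Set $g=\infty$ outside $K$ and apply Lemma~\ref{lem:dilate} to obtain an MLE.
\end{proof}

\begin{remark}\label{rem:threshold}
This example is not used elsewhere; it shows that $n\ge d+d\gamma$ does not suffice. Let $d=1$ and $n=2$. Take a smooth, positive, strictly decreasing $h$ with $h(y)=y^{-2}h(-y)^{-1/2}$ for $y\ge1$. On the negative half-line, make $h$ a smoothed staircase with points $m_k\to-\infty$ such that
\[
h(m_k)\ge I_k^5,\qquad h(-I_k^2)\le2h(m_k),\qquad\text{where } I_k=\int_{m_k}^0h(y)\,dy .
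\]
This is arranged inductively: moving left, let $h$ rise just before $m_k$ so steeply that the rise adds at most $1$ to $I_k$, and then keep it nearly flat as far as $-I_k^2$. Conditions (D.1) and (D.3) hold with $\alpha=2$, $\gamma=1/2$ and $C=1$, so $d+d\gamma<n$.

Let $g$ be affine between the two observations and infinite elsewhere, with end values $m_k$ and $R_k=|X_1-X_2|\int_{m_k}^\infty h(y)\,dy\asymp I_k$. Then $\int h\circ g\,d\mu\le1$, while for large $k$
\[
\Lambda(h\circ g)=h(m_k)R_k^{-2}h(-R_k)^{-1/2}\ge R_k^{-2}\sqrt{h(m_k)/2}\to\infty .
\]
By Lemma~\ref{lem:dilate}, the likelihood is unbounded on $\Model(h)$.
\end{remark}

\subsection{Proofs for consistency}\label{sec:consproof}

We use two textbook facts [Dudley (2002), Theorems 11.4.1 and 11.7.2]. Almost surely $\PP_n\to P_0$ weakly. And weakly convergent laws on $\R^d$ can be realized by almost surely convergent random vectors (Skorokhod's representation).

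\begin{proof}[Proof of Theorem~\ref{thm:hell}]
By (I.6) or Lemma~\ref{lem:dec}(a), $\log p_0$ is $P_0$-integrable. Fix a sample sequence in $\Omega$ for which $\PP_n\to P_0$ weakly and $\PP_n\log p_0\to P_0\log p_0$. In the increasing case, require also that $\PP_n\log^+(1/V)\to P_0\log^+(1/V)$. Almost every sample sequence qualifies. Condition \eqref{eq:near} now reads
\begin{equation}\label{eq:lower}
\liminf\PP_n\log p_n\ge P_0\log p_0>-\infty .
\end{equation}
On an auxiliary probability space, take $Y_n\sim\PP_n$ and $Y\sim P_0$ with $Y_n\to Y$ almost surely. Since $Y$ has a density, Lemma~\ref{lem:select} says the following. For quasi-convex functions $f_n$, or for quasi-concave ones, every subsequence has a further subsequence and a limit $f$ with
\begin{equation}\label{eq:transfer}
f_n\to f\quad\mu\text{-almost everywhere},\qquad f_n(Y_n)\to f(Y)\quad\text{almost surely}.
\end{equation}

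\emph{Step 1: there is a continuous $F$ on $\Omega$ with $\log p_n\le F$ for all $n$ and $\PP_nF\to P_0F<\infty$.} For increasing $h$, take $F=\log^+(1/V)$ and use Lemma~\ref{lem:inc} and (I.5). For decreasing $h$, a constant will do. Indeed, suppose that $M_n=\sup p_n\to\infty$ along a subsequence. The sets $A_n=\{p_n>M_n^{-\kappa}\}$ are convex, and $\mu(A_n)\to0$ by Lemma~\ref{lem:dec}(b). Apply \eqref{eq:transfer} to their indicators. The limit vanishes almost everywhere by Fatou's lemma, so $\PP_n(A_n)=\mathrm E\,1_{A_n}(Y_n)\to0$ along a further subsequence. Then
\[
\PP_n\log p_n\le\bigl[\PP_n(A_n)-\kappa\,\PP_n(A_n^c)\bigr]\log M_n\to-\infty ,
\]
contrary to \eqref{eq:lower}.

\emph{Step 2: every limit is $p_0$.} Given any subsequence, apply \eqref{eq:transfer} to the $p_n$ and call the limit $p$. Fatou's lemma gives $\int p\,d\mu\le1$. Applied to the nonnegative variables $F(Y_n)-\log p_n(Y_n)$, it gives
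\[
P_0(F-\log p)\le\liminf\PP_n(F-\log p_n)\le P_0F-P_0\log p_0 .
\]
Therefore, since $\log u\le u-1$,
\[
0\le P_0\log\frac p{p_0}\le\int_{\{p_0>0\}}p\,d\mu-1\le0 .
\]
Equality throughout forces $p=p_0$ almost everywhere. By Fatou's lemma once more, $\liminf\int\sqrt{p_np_0}\,d\mu\ge1$. Thus every subsequence has a further subsequence along which $H(p_n,p_0)\to0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
In a decreasing model, a normalized $g$ has $h\circ g>0$ on the interior of its domain. Indeed, a convex function that attains its upper bound $y_0$ at an interior point is constant, and $h(y_0)=0$.

Fix a sample sequence for which $H(\hat p_n,p_0)\to0$. Every subsequence has a further subsequence along which $\hat p_n\to p_0$ almost everywhere and $\hat g_n$ has a convex limit $g$ as in Lemma~\ref{lem:select}. Then $h\circ g=p_0$ almost everywhere. It follows that $g<\infty$ almost everywhere on $U$, because $p_0<\infty$ in the increasing case and $p_0>0$ on $U$ in the decreasing case. By (C), $g$ is continuous on $U$, so $h\circ g=p_0$ throughout $U$. Under strict monotonicity this gives $g=g_0$ on $U$; here we use $g,g_0\ge y_0$ in the increasing case and $p_0>0$ in the decreasing case. By Lemma~\ref{lem:select}(ii), $\hat g_n(x_n)\to g(x)$ and $\hat p_n(x_n)\to p_0(x)$ whenever $x_n\to x\in U$. As the original subsequence was arbitrary, both claims about compact subsets of $U$ follow.

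Next let $h$ be decreasing and $p_0$ continuous. Fix $x_0$ and $\varepsilon>0$ with $p_0(x_0)>3\varepsilon$. The set $D=\{p_0\ge\varepsilon\}\subset U$ is closed and convex, with finite volume and nonempty interior, so it is compact. Also $p_0=\varepsilon$ on $\partial D$. For large $n$ we have $|\hat p_n-p_0|<\varepsilon$ on $D$. The convex set $\{\hat p_n\ge2\varepsilon\}$ then contains $x_0$ and misses $\partial D$, so it lies in $D$. Hence $\sup|\hat p_n-p_0|\le2\varepsilon$, which completes (a).

For the last claim in (b), let $n>d$ and let $K$ be the convex hull of the observations. Almost surely $K\subset U$ and $\mu(K)>0$. Suppose that $\int_K\hat p_n\,d\mu<1$. For small $t>0$, Lemma~\ref{lem:dilate} applies to the function equal to $\hat g_n-t$ on $K$ and to $\infty$ elsewhere. It yields a member of $\Model(h)$ that exceeds $\hat p_n$ at every observation, which is impossible. So $\int_K\hat p_n\,d\mu=1$. Since $\hat p_n>0$ on the interior of $\dom\hat g_n$, we conclude that $\dom\hat g_n\subset K\subset U$.
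\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} \textbf{4} 254--270.

Doss, C. R. and Wellner, J. A. (2016). Global rates of convergence of the MLEs of log-concave and $s$-concave densities. \emph{Ann. Statist.} \textbf{44} 954--981.

Dudley, R. M. (2002). \emph{Real Analysis and Probability}. Cambridge Univ. Press.

D\"umbgen, L., Samworth, R. and Schuhmacher, D. (2011). Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.} \textbf{39} 702--730.

Han, Q. and Wellner, J. A. (2016). Approximation and estimation of $s$-concave densities via R\'enyi divergences. \emph{Ann. Statist.} \textbf{44} 1332--1359.

Pal, J. K., Woodroofe, M. and Meyer, M. (2007). Estimating a Polya frequency function$_2$. In \emph{Complex Datasets and Inverse Problems}. IMS Lecture Notes Monogr. Ser. \textbf{54} 239--249.

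Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton Univ. Press.

Rockafellar, R. T. and Wets, R. J.-B. (1998). \emph{Variational Analysis}. Springer, Berlin.

Royset, J. O. and Wets, R. J.-B. (2020). Variational analysis of constrained $M$-estimators. \emph{Ann. Statist.} \textbf{48} 2759--2790.

Schuhmacher, D. and D\"umbgen, L. (2010). Consistency of multivariate log-concave density estimators. \emph{Statist. Probab. Lett.} \textbf{80} 376--380.

Seregin, A. and Wellner, J. A. (2010). Nonparametric estimation of multivariate convex-transformed densities. \emph{Ann. Statist.} \textbf{38} 3751--3781, with supplement. arXiv:0911.4151.

Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. \emph{Ann. Math. Statist.} \textbf{20} 595--601.

\endgroup
\end{document}
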